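\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Bcal}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\begin{document}
\title{A tame-wild dichotomy for universal localisations of finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for the universal localisations of a finite dimensional algebra over an algebraically closed field: either all of them have Gelfand-Kirillov dimension at most one, or one of them grows exponentially. The first case occurs precisely for the $E$-tame algebras, and there a universal localisation is determined by a collection of stable modules and curves of stable modules. For every algebra of tame representation type we describe which collections occur. This classifies all its universal localisations, finite dimensional or not.
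\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A universal localisation of a ring is obtained by inverting maps between finitely generated projective modules (\cite{Sch1}). Even if one starts with a finite dimensional algebra $A$, the result can be almost anything: by \cite{NRS}, every finitely presented algebra arises in this way, up to Morita equivalence. Classifications are therefore known only for special classes. For hereditary rings there is a description by subcategories of modules (\cite{Sch3},\cite{KS}), which is explicit in the tame case (\cite{Sch2},\cite{CB2}). Marks (\cite{Ma}) related the finite dimensional localisations of hereditary algebras to tilting modules, and classified the localisations of Nakayama algebras by orthogonal collections of bricks. This was extended to all $\tau$-tilting finite algebras in \cite{MS} and \cite{AMV}, where every universal localisation is again finite dimensional.

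Our first aim is to locate the border between these classifications and the phenomena of \cite{NRS}. It turns out to be sharp, and to be given by the notion of $E$-tameness (\cite{DF},\cite{AI}), which asks that two general projective presentations of the same weight have no extensions. Throughout, the ground field $\K$ is algebraically closed, of any characteristic.\\

\noindent\textbf{Theorem A} (Theorem \ref{dichotomy}) \textit{For a finite dimensional $\K$-algebra $A$, exactly one of the following holds.
\begin{enumerate}
\item Every universal localisation of $A$ has Gelfand-Kirillov dimension at most one. Those at finitely many maps satisfy a polynomial identity and, modulo a nilpotent ideal, are finite over their centre.
\item Some universal localisation of $A$ at a single map has exponential growth.
\end{enumerate}
The first case occurs if and only if $A$ is $E$-tame. In particular, it occurs for every tame algebra.}\\

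For instance, neither the Weyl algebra nor $\K[x,y]$ is Morita equivalent to a universal localisation of a tame algebra. Whenever one of them does occur, as in \cite[Example 3.9]{Ma}, the same algebra also has a localisation of exponential growth.

Our second aim is to classify the localisations on the tame side. Finite dimensional modules do not suffice for this, since a localisation may have none. To a universal localisation $B$ we attach the collection $\Scal(B)$ of its finite dimensional simple modules, together with those curves of bricks whose generic member is simple over $B$ (see Definition \ref{def S}).\\

\noindent\textbf{Theorem B} (Theorem \ref{injective}, Corollary \ref{finite}) \textit{A universal localisation $B$ of an $E$-tame algebra is determined, up to epiclass, by $\Scal(B)$. It is finite dimensional if and only if $\Scal(B)$ contains no curve.}\\

It remains to say which collections occur. For a weight $\theta$, the $\theta$-stable modules over an $E$-tame algebra form finitely many curves and finitely many further points. The \textit{limits} of such a curve are the points of its closure in King's moduli space; they are direct sums of $\theta$-stable modules. We call a collection $\Scal$ \textit{admissible} if, for some $\theta$, it consists of $\theta$-stable modules and curves of such, and every curve $C$ of $\theta$-stable modules satisfies:
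\begin{enumerate}
\item[(A1)] if all stable summands of some limit of $C$ lie in $\Scal$, then $C$ lies in $\Scal$;
\item[(A2)] if $C$ lies in $\Scal$, then some limit of $C$ has a stable summand outside $\Scal$.
\end{enumerate}
\medskip

\noindent\textbf{Theorem C} (Theorem \ref{classification}) \textit{Let $A$ be a finite dimensional $\K$-algebra of tame representation type. Then $B\mapsto\Scal(B)$ is a bijection between the epiclasses of universal localisations of $A$ and the admissible collections.}\\

Thus the orthogonal collections of \cite[Theorem B]{Ma} have a counterpart for all tame algebras, including all special biserial algebras and all tame blocks of finite groups. The new features are stability and the presence of curves.

The bound in Theorem A(1) comes from a partial fraction decomposition. In a product involving $m$ copies of $\sigma^{-1}$ we deform each copy separately, and $E$-tameness then splits the product into terms with a single inverse. For (2) we find a stable module with so many self-extensions that the Golod-Shafarevich inequality applies. The dimension count used there is of a kind familiar from the theory of general presentations (\cite{DF},\cite{Fe}). A related passage from general presentations to families of stable modules was recently made by Mousavand and Paquette (\cite{MP}).

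Two questions remain open. Combined with \cite{MP}, our results show that all universal localisations of $A$ are finite dimensional if and only if $A$ is $E$-finite (Corollary \ref{Efinite}). We do not decide whether this forces $A$ to be $\tau$-tilting finite, which is Demonet's question (\cite[Question 3.49]{De}). Nor do we know whether every admissible collection is realised when $A$ is $E$-tame but wild.\\

The paper is organised as follows. Section \ref{PRE} collects the tools. Sections \ref{LIN} and \ref{EXP} treat linear and exponential growth, and together prove Theorem A. In Section \ref{STAB} we introduce the collection $\Scal(B)$ and prove Theorem B. Section \ref{TAME} contains the proof of Theorem C and closes with an example.

\section{Preliminaries}\label{PRE}

\subsection{Notation}
We fix a finite dimensional $\K$-algebra $A$. Modules are left modules, and $A$-modules are finite dimensional unless the context says otherwise. We write $D$ for the duality, $\nu$ for the Nakayama functor and $\tau$ for the Auslander-Reiten translation. ``Almost all'' means all but finitely many.

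A \textbf{presentation} is a map $\sigma:P_1\to P_0$ between finitely generated projective $A$-modules. Put $T_\sigma:=\operatorname{cok}\sigma$ and $U_\sigma:=\ker\nu\sigma$. For an $A$-module $M$ there is an exact sequence
\begin{equation}\label{four}
0\to\Hom_A(T_\sigma,M)\to\Hom_A(P_0,M)\to\Hom_A(P_1,M)\to E(\sigma,M)\to 0,
\end{equation}
where $E(\sigma,M)\cong D\Hom_A(M,U_\sigma)$ is right exact in $M$. If $\sigma$ is the minimal presentation of $X$, then $U_\sigma=\tau X$. We say that $\sigma$ is \textbf{invertible on} $M$ if the middle map in (\ref{four}) is bijective. This is an open condition on both $\sigma$ and $M$.

Let $B$ be an algebra generated by a finite dimensional subspace $W\ni 1$. It has \textbf{at most linear growth} if $\dim W^m\le cm$ for some $c$ and all $m\geq 1$, and \textbf{exponential growth} if $\lim(\dim W^m)^{1/m}>1$. Neither condition depends on $W$.

\begin{theorem}[\cite{SSW}]\label{SSW}
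Let $B$ be a finitely generated $\K$-algebra of at most linear growth. Then $B$ satisfies a polynomial identity, its prime radical $N$ is nilpotent, and $B/N$ is a finite module over its centre.
\end{theorem}

By the Artin-Tate lemma this centre is finitely generated, and it has Krull dimension at most one. In particular, the simple $B$-modules are finite dimensional of bounded dimension.

\subsection{Universal localisations}
For a set $\Sigma$ of presentations, $A\to A_\Sigma$ denotes the universal ring homomorphism such that $A_\Sigma\otimes_A\sigma$ is an isomorphism for all $\sigma\in\Sigma$ (\cite[Theorem 4.1]{Sch1}). It is a ring epimorphism. The $A_\Sigma$-modules form the full subcategory of those $A$-modules, of any dimension, on which every $\sigma\in\Sigma$ is invertible. Two universal localisations lie in the same epiclass if and only if they invert the same presentations. The ring $A_\Sigma$ is the direct limit of the localisations at the finite subsets of $\Sigma$, and a finite set can be replaced by its direct sum.

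We view elements of $A_\sigma$ as endomorphisms of the free module of rank one, and suppress the base change of maps from the notation. Since $A_\sigma$ is generated by $A$ and the entries of $\sigma^{-1}$, it is spanned by the image of $A$ and the \textbf{words}
\begin{equation}\label{word}
p\,\sigma^{-1}\psi_1\sigma^{-1}\cdots\psi_{j-1}\sigma^{-1}q\qquad(q:A\to P_0,\quad \psi_i:P_1\to P_0,\quad p:P_1\to A).
\end{equation}
We call $j$ the length of the word.

The \textbf{weight} of $\sigma$ is $[\sigma]:=[P_0]-[P_1]\in K_0(\operatorname{proj}A)$. A weight is evaluated on modules by $[\sigma](M)=\dim\Hom_A(P_0,M)-\dim\Hom_A(P_1,M)$. The next lemma is a form of Cramer's rule (compare \cite[Chapter 4]{Sch1}).

\begin{lemma}\label{cramer}
For $b\in A_\sigma$ there is a presentation $\rho$ of weight $r[\sigma]$, for some $r\ge 0$, which is invertible on an $A_\sigma$-module $M$ if and only if $b$ acts bijectively on $M$.
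\end{lemma}
\begin{proof}
Up to $p$ and $q$, the word (\ref{word}) is the corner entry of the inverse of the matrix with $\sigma$ on the diagonal and the $-\psi_i$ just above it. Taking direct sums, we write $b=a+p\gamma^{-1}q$ with $a\in A$ and $\gamma:P_1^r\to P_0^r$ block triangular with diagonal entries $\sigma$. Then $\rho=\left(\begin{smallmatrix}\gamma&q\\-p&a\end{smallmatrix}\right)$ has Schur complement $b$.
\end{proof}

\subsection{Weights and stability}\label{weights}
Let $\theta$ be a weight. Following \cite{Ki}, a module $M$ with $\theta(M)=0$ is \textbf{$\theta$-semistable} if $\theta\le 0$ on its submodules. It is \textbf{$\theta$-stable} if, in addition, $M\neq0$ and $\theta<0$ on its proper non-zero submodules. The $\theta$-semistable modules form an abelian length category whose simple objects are the $\theta$-stable modules. We call a presentation \textbf{$\theta$-balanced} if its weight vanishes on all $\theta$-stable modules. The following facts are immediate from (\ref{four}).
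\begin{itemize}
\item If $\Hom_A(T_\sigma,M)=0$, then $[\sigma]\le0$ on the submodules of $M$. If $E(\sigma,M)=0$, then $[\sigma]\ge 0$ on the quotients of $M$.
\item A $\theta$-balanced presentation is invertible on a $\theta$-semistable module if and only if it is invertible on all its stable factors. Indeed, the middle map in (\ref{four}) is block triangular with square blocks.
\item Hence the finite dimensional simple $A_\sigma$-modules are the $[\sigma]$-stable modules on which $\sigma$ is invertible.
\end{itemize}

For presentations $\rho,\sigma$ put $E(\rho,\sigma):=E(\rho,T_\sigma)$. If both lie in $V=\Hom_A(P_1,P_0)$, then
\begin{equation}\label{Eformula}
E(\rho,\sigma)=V\big/\big(\End_A(P_0)\rho+\sigma\End_A(P_1)\big).
\end{equation}
Let $e(\theta,\eta)$ be the minimum of $\dim E(\rho,\sigma)$ over all $\rho$ of weight $\theta$ and $\sigma$ of weight $\eta$. A general map $P_1\oplus P\to P_0\oplus P$ is isomorphic to the sum of $\mathrm{id}_P$ and a map $P_1\to P_0$. So, by semicontinuity, this minimum is attained on a dense open subset of any pair of spaces of presentations with the given weights.

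\begin{definition}[\cite{DF},\cite{AI}]
The algebra $A$ is \textbf{$E$-tame} if $e(\theta,\theta)=0$ for every weight $\theta$. It is \textbf{$E$-finite} if every weight is the weight of some $\rho$ with $E(\rho,\rho)=0$.
\end{definition}

We will use the theory of non-commutative rank in the following form.

\begin{theorem}[\cite{FR},\cite{IQS},\cite{DM}]\label{ncrank}
Let $\Bcal$ be a space of linear maps $U\to W$ between finite dimensional vector spaces, and let $r_\ell$ be the maximal rank of an element of $\Bcal\otimes M_\ell(\K)$. Then $\ell$ divides $r_\ell$, and for all large $\ell$
$$r_\ell=\ell\cdot\min_{U'\subseteq U}\big(\dim U/U'+\dim\Bcal U'\big).$$
\end{theorem}

Let $d_\theta(M)\ge0$ be the maximum of $-\theta(N)$ over the quotients $N$ of $M$. The next lemma is essentially due to Fei (\cite{Fe}, see also \cite{AI}).

\begin{lemma}\label{fei}
For all large $\ell$, the minimum of $\dim E(\sigma,M)$ over the presentations of weight $\ell\theta$ equals $\ell\, d_\theta(M)$. In particular, for finitely many $\theta$-semistable modules there is a presentation of weight $\ell\theta$, with $\ell>0$, which is invertible on all of them.
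\end{lemma}
\begin{proof}
For a quotient $N$ of $M$ we have $\dim E(\sigma,M)\ge\dim E(\sigma,N)\ge-\ell\theta(N)$. For the other inequality write $\theta=[P_0]-[P_1]$. Apply Theorem \ref{ncrank} to the maps $\Hom_A(P_0,M)\to\Hom_A(P_1,M)$ induced by $\Hom_A(P_1,P_0)$. Given a subspace $U'\subseteq\Hom_A(P_0,M)$, let $M'$ be the sum of the images of its elements. Then $U'\subseteq\Hom_A(P_0,M')$ and $\Bcal U'=\Hom_A(P_1,M')$, so $\dim U'-\dim\Bcal U'\le\theta(M')$. Thus the minimal dimension of the cokernel is at most $\ell(\theta(M')-\theta(M))=-\ell\theta(M/M')$ for some $M'$.
\end{proof}

By a \textbf{family} of $\theta$-stable modules of dimension $d$ we mean an irreducible, locally closed and $GL_d$-invariant subset $Z$ of the variety of $d$-dimensional modules, consisting of $\theta$-stable modules. Its \textbf{number of parameters} is $\mu(Z):=\dim Z-d^2+1$. Since stable modules are bricks, comparing tangent spaces gives $\dim\Ext_A^1(S,S)\ge\mu(Z)$ for all $S\in Z$.

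\section{Universal localisations of linear growth}\label{LIN}

\begin{proposition}\label{linear}
Let $\sigma$ be a presentation of weight $\theta$.
\begin{enumerate}
\item If $e(s\theta,s\theta)=0$ for some $s\ge1$, then $A_\sigma$ has at most linear growth.
\item If $E(\rho,\rho)=0$ for some $\rho$ of weight $\theta$, then $A_\sigma$ is finite dimensional.
\end{enumerate}
\end{proposition}
\begin{proof}
ad(1): Since $A_\sigma=A_{\sigma^{\oplus s}}$, we may assume $s=1$. Put $B=A_\sigma$ and $V=\Hom_A(P_1,P_0)$. Let $F_m\subseteq B$ be spanned by the image of $A$ and the words of length at most $m$. Then $F_1$ generates $B$ and $F_1^m\subseteq F_m$. We show that
\begin{equation}\label{bound}
\dim F_m\le\dim A+mc,\qquad\text{where } c=\dim\Hom_A(P_1,A)\cdot\dim P_0.
\end{equation}

The vanishing of $E$ is a dense open condition on $V\times V$. So there are $\rho_1,\dots,\rho_m\in V$ with $E(\rho_i,\rho_j)=0$ for all $i\ne j$. Put $L=\K((t))$ and
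$$\sigma_i:=\sigma+t(\rho_i-\sigma).$$
Over $B[[t]]$ each $\sigma_i$ is invertible, with inverse congruent to $\sigma^{-1}$ modulo $t$. Moreover, $E(\sigma_j,\sigma_i)$ vanishes over $L$ for $i\neq j$, because it vanishes at $t=1$. By (\ref{Eformula}), every $\psi\in V\otimes L$ can be written as $\sigma_ih+g\sigma_j$, with $h\in\End_A(P_1)\otimes L$ and $g\in\End_A(P_0)\otimes L$. Over $B((t))$ this gives
\begin{equation}\label{partial}
\sigma_i^{-1}\psi\,\sigma_j^{-1}=h\,\sigma_j^{-1}+\sigma_i^{-1}g.
\end{equation}
Let $W\subseteq B((t))$ be the $L$-span of the image of $A$ and of all elements $p\sigma_i^{-1}q$. Then $\dim_LW\le\dim A+mc$. By (\ref{partial}) and induction on $j$, every product $p\,\sigma_{i_1}^{-1}\psi_1\cdots\psi_{j-1}\sigma_{i_j}^{-1}q$ with distinct indices lies in $W$.

Hence the word (\ref{word}) is the constant term of an element of $W\cap B[[t]]$, namely of $p\,\sigma_1^{-1}\psi_1\cdots\psi_{j-1}\sigma_j^{-1}q$. Elements of $B[[t]]$ with $\K$-independent constant terms are independent over $L$. This proves (\ref{bound}).

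ad(2): We may take $\rho\in V$ and all $\rho_i$ equal to $\rho$. Then all $\sigma_i$ coincide, (\ref{partial}) still holds, and $\dim F_m\le\dim A+c$ for every $m$.
\end{proof}

\begin{corollary}\label{oneparameter}
If every $A_\sigma$ has at most linear growth, then $\mu(Z)\le1$ for every family $Z$ of stable modules.
\end{corollary}
\begin{proof}
Let $Z$ consist of $\theta$-stable modules of dimension $d$. By Lemma \ref{fei}, some $\sigma$ of weight $\ell\theta$ is invertible on a dense open subset $Z'\subseteq Z$. The members of $Z'$ are simple $A_\sigma$-modules. Let $R$ be the centre in Theorem \ref{SSW} for $B=A_\sigma$. Taking central characters gives a morphism $Z'\to\Spec R$ whose fibres are finite unions of orbits. Therefore $\dim Z\le 1+(d^2-1)$.
\end{proof}

\section{Universal localisations of exponential growth}\label{EXP}
We begin by showing that stable quotients of general presentations have to move.

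\begin{lemma}\label{count}
Let $V=\Hom_A(P_1,P_0)$ have weight $\theta$, and let $Z$ be a family of modules which are stable for some weight. If the set of $\sigma\in V$ such that $T_\sigma$ has a quotient in $Z$ is dense, then $\mu(Z)\ge1-\theta(S)$ for $S\in Z$.
\end{lemma}
\begin{proof}
Consider the variety of triples $(S,\pi,\sigma)$, where $S\in Z$, the map $\pi:P_0\to S$ is surjective, and $\sigma\in V$ satisfies $\pi\sigma=0$. Composition with $\pi$ maps $V$ onto $\Hom_A(P_1,S)$. So this variety has dimension $\dim Z+\theta(S)+\dim V$. The group $GL_d$ acts freely on it and preserves the dominant projection to $V$. Hence $\dim Z+\theta(S)\ge d^2$.
\end{proof}

\begin{lemma}\label{destab}
Let $V$ be as above, and suppose that $d_\theta(T_\sigma)\ge a>0$ for all $\sigma\in V$. Then there is a family $Z$ of stable modules, of some dimension $d$, with $\mu(Z)\ge 1+ad/\dim P_0$. In particular, $\mu(Z)\ge2$.
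\end{lemma}
\begin{proof}
Among the non-zero quotients of $T_\sigma$ that minimise $\theta(S)/\dim S$, choose $S$ of least dimension. Then $\theta(S)/\dim S\le-a/\dim P_0$, and $S$ is stable for the weight $(\dim S)\theta-\theta(S)[A]$. As $\sigma$ varies, only finitely many pairs $(\dim S,\theta(S))$ occur. So the modules $S$ lie in finitely many families, and Lemma \ref{count} applies to one of them.
\end{proof}

\begin{proposition}\label{equivalent}
The following are equivalent.
\begin{enumerate}
\item $A$ is $E$-tame.
\item For every weight $\theta$ there is $s\ge1$ with $e(s\theta,s\theta)=0$.
\item Every $A_\sigma$ has at most linear growth.
\item Every family $Z$ of stable modules has $\mu(Z)\le1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Section \ref{LIN}, only $(4)\Rightarrow(1)$ remains. Fix $V$ of weight $\theta$. By Lemma \ref{fei}, the condition $d_\theta(T_\sigma)=0$ holds if and only if $E(\rho,\sigma)=0$ for some $\rho$ whose weight is a positive multiple of $\theta$. It is therefore open. By (4) and Lemma \ref{destab}, it holds on a dense subset of $V$.

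Condition (4) passes to $A^{op}$, and $DU_\rho$ is the cokernel of $\Hom_A(\rho,A)$. So, dually, there is $\rho\in V$ such that $\theta\le0$ on all submodules of $U_\rho$. The sum $O$ of the $\theta$-semistable submodules of $U_\rho$ is then $\theta$-semistable. Apply Lemma \ref{count} to the orbits of the stable factors of $O$. We find $\sigma\in V$ with $d_\theta(T_\sigma)=0$ such that none of these factors is a quotient of $T_\sigma$.

The image of any map $T_\sigma\to U_\rho$ is $\theta$-semistable, hence contained in $O$, hence zero. Thus $E(\rho,\sigma)\cong D\Hom_A(T_\sigma,U_\rho)=0$.
\end{proof}

Since stable modules are indecomposable, (4) holds for tame algebras. This recovers the known fact that tame algebras are $E$-tame (see \cite{PY},\cite{AI}). We now turn to the other side of the dichotomy. Write $A$ as a $\K$-algebra with $u$ generators and $v\ge1$ relations $f_1,\dots,f_v$.

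\begin{lemma}\label{GS}
Let $S$ be a simple $A_\sigma$-module of dimension $d$, and put $g=\dim\Ext_A^1(S,S)$. If $g^2>4vd^2$, then $A_\sigma$ has exponential growth.
\end{lemma}
\begin{proof}
Let $S$ be given by $z\in M_d(\K)^u$, and let $\Delta:M_d(\K)^u\to M_d(\K)^v$ be the derivative of $(f_1,\dots,f_v)$ at $z$. Choose $\xi_1,\dots,\xi_g\in\ker\Delta$ representing a basis of $\Ext^1_A(S,S)$, and a basis $\zeta_1,\dots,\zeta_w$ of a complement to $\ker\Delta$. Let $R$ be the quotient of $\K\langle\!\langle x_1,\dots,x_g,y_1,\dots,y_w\rangle\!\rangle$ by the closed ideal generated by the $vd^2$ entries of the matrices
$$f_j\Big(z+\sum\xi_ix_i+\sum\zeta_ly_l\Big).$$
Let $J$ be its maximal ideal. The linear parts of these entries span the same space as the $y_l$. So the $y_l$ lie in $J^2$ and can be eliminated. This leaves a presentation of $R$ with $g$ generators and at most $vd^2$ relations of order at least two.

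The polynomial $1-gt+vd^2t^2$ is negative at $t=2/g<1$. By the Golod-Shafarevich inequality in Vinberg's form (\cite{Vi}, see \cite[Section 2]{Er}), the series $\sum_n\dim(J^n/J^{n+1})t^n$ diverges there. Hence $\limsup(\dim R/J^n)^{1/n}>1$.

By construction we have a homomorphism $A\to M_d(R)$ lifting $S$. It inverts $\sigma$, because it does so modulo $J$. We claim that the induced map $A_\sigma\to M_d(R/J^2)$ is onto. It is onto modulo $J$, since $S$ is simple. So its image meets $M_d(J/J^2)$ in $M_d(X)$ for a subspace $X\subseteq J/J^2$. A non-zero linear form vanishing on $X$ would give a homomorphism $A_\sigma\to M_d(\K[\varepsilon])$ with image isomorphic to $M_d(\K)$. The corresponding self-extension of $S$ would split, although its class is a non-trivial combination of the $\xi_i$. This proves the claim.

Choose a finite dimensional generating subspace $W\ni1$ of $A_\sigma$ that maps onto $M_d(R/J^2)$. Then $W^n$ maps onto $M_d(R/J^n)$ for all $n$, and the lemma follows.
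\end{proof}

\begin{theorem}\label{dichotomy}
If $A$ is $E$-tame, then every universal localisation of $A$ has Gelfand-Kirillov dimension at most one, and Theorem \ref{SSW} applies to those at finitely many presentations. If $A$ is not $E$-tame, then $A_\sigma$ has exponential growth for some presentation $\sigma$.
\end{theorem}
\begin{proof}
A finitely generated subalgebra of $A_\Sigma$ lies in the image of the localisation at a finite subset. So the first statement follows from Proposition \ref{linear}.

Suppose that $A$ is not $E$-tame. By Proposition \ref{equivalent}, there is $\theta=[P_0]-[P_1]$ with $e(s\theta,s\theta)\ne0$ for all $s\geq1$. Taking direct sums, we see that $e(\ell\theta,s\theta)\neq0$ for all $\ell,s\geq1$.

We claim that $e(\ell\theta,s\theta)$ is divisible by $\ell$ and by $s$. For fixed $\sigma$ of weight $s\theta$, the space $E(\rho,\sigma)$ is the cokernel of the map
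$$\Hom_A(P_0,T_\sigma)^\ell\to\Hom_A(P_1,T_\sigma)^\ell$$
induced by $\rho\in\Hom_A(P_1,P_0)\otimes M_\ell(\K)$. By Theorem \ref{ncrank}, its minimal dimension is divisible by $\ell$. For fixed $\rho$, it is the cokernel of the map $E(\rho,P_1)^s\to E(\rho,P_0)^s$ induced by $\sigma$, and the same argument gives divisibility by $s$. Hence $e(\ell\theta,s\theta)\ge\ell s$ whenever $\ell$ and $s$ are coprime.

Let $\sigma\in\Hom_A(P_1^s,P_0^s)$. Applying Lemma \ref{fei} with a large $\ell$ coprime to $s$, we get $d_\theta(T_\sigma)\ge s$, that is, $d_{s\theta}(T_\sigma)\ge s^2$. Now Lemma \ref{destab} yields a stable module $S$ with
$$\dim\Ext^1_A(S,S)>\frac{s}{\dim P_0}\dim S.$$
By Lemma \ref{fei}, $S$ is simple over the localisation at some presentation. For $s\ge2\sqrt v\dim P_0$, this localisation has exponential growth by Lemma \ref{GS}.
\end{proof}

\begin{example}
The first case of Theorem A includes many wild algebras. Let $H$ be the Kronecker algebra and $A=H\otimes\K[x,y]/(x,y)^2$. The central nilpotent elements $x$ and $y$ act as zero on every brick. So the stable $A$-modules are $H$-modules, and $A$ is $E$-tame by Proposition \ref{equivalent}.
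\end{example}

\section{Universal localisations and stable modules}\label{STAB}
In this section $A$ is $E$-tame. By \cite{Ki}, there is a projective moduli space $\Mcal_\theta(d)$ whose points are the $d$-dimensional direct sums of $\theta$-stable modules. The stable modules form an open subset, which has dimension at most one by Proposition \ref{equivalent}. We call its one-dimensional irreducible components \textbf{$\theta$-curves}.

The points of the closure of a $\theta$-curve $C$ in $\Mcal_\theta(d)$ are the \textbf{limits} of $C$. They are the members of $C$ and finitely many non-stable modules. Two curves, possibly for different weights, that have infinitely many members in common differ only by finite sets, and we identify them. A presentation is \textbf{generically invertible} on $C$ if it is invertible on one member, or equivalently on almost all members.

\begin{lemma}\label{bounded}
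For each $\theta$ there are only finitely many $\theta$-curves, and almost every $\theta$-stable module lies on one of them.
\end{lemma}
\begin{proof}
It suffices to bound the dimension of a $\theta$-stable module $S$. Choose $\rho,\sigma$ of weight $\theta$ with $E(\rho,\sigma)=0$, so that $\theta\ge0$ on the quotients of $T_\sigma$. If $\sigma$ is not invertible on $S$, there is a non-zero map $T_\sigma\to S$, and it must be onto. Otherwise $S$ is a simple $A_\sigma$-module, and Theorem \ref{SSW} applies.
\end{proof}

Let $C$ be a $\theta$-curve. By semistable reduction for quotients by reductive groups (\cite{Se}), a family of semistable modules over a punctured smooth curve extends across the puncture, after a finite base change and a change of basis. Gluing these extensions, we obtain a smooth projective curve $\tilde C$ and a vector bundle $\Gcal$ of $\theta$-semistable $A$-modules on $\tilde C$, whose classifying morphism maps $\tilde C$ onto the closure of $C$. We fix $\Gcal$ and define a linear form on weights by
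$$\deg_C([P_0]-[P_1]):=\deg\Hom_A(P_1,\Gcal)-\deg\Hom_A(P_0,\Gcal).$$

\begin{lemma}\label{degree}
Let $\rho$ be a presentation.
\begin{enumerate}
\item If $\rho$ is invertible on some limit of $C$, then it is generically invertible on $C$.
\item If $\rho$ is $\theta$-balanced and generically invertible on $C$, then $\deg_C[\rho]\ge0$, with equality if and only if $\rho$ is invertible on all limits of $C$.
\item $\deg_C\theta>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
ad(1): The presentation is invertible on the corresponding fibre of $\Gcal$, which is an iterated extension of the summands of the limit. Hence it is invertible on almost all fibres.

ad(2): The determinant of $\Hom_A(\rho,\Gcal)$ is a non-zero section of a line bundle of degree $\deg_C[\rho]$. It vanishes exactly over the limits on which $\rho$ is not invertible.

ad(3): Choose $\sigma$ of weight $\ell\theta$ that is invertible on two different members of $C$. These are simple $A_\sigma$-modules, so some $b\in A_\sigma$ acts as zero on one and as the identity on the other. Apply (2) to the presentation given by Lemma \ref{cramer}.
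\end{proof}

\begin{definition}\label{def S}
For $B=A_\Sigma$, the collection $\Scal(B)$ consists of
\begin{itemize}
\item the finite dimensional simple $B$-modules;
\item the curves $C$ such that, for every sufficiently large finite subset $\Sigma_0\subseteq\Sigma$, almost all members of $C$ are simple $A_{\Sigma_0}$-modules.
\end{itemize}
\end{definition}

This depends only on the epiclass of $B$. Indeed, if $\Sigma$ and $\Sigma'$ define the same localisation, then every finite subset of one is inverted by the localisation at a finite subset of the other. Note that a curve may belong to $\Scal(B)$ although none of its members does.

\begin{proposition}\label{necessary}
For $B=A_\Sigma$ there are a finite subset $\Sigma_0\subseteq\Sigma$ and a weight $\theta$ with the following properties.
\begin{enumerate}
\item For $\Sigma_0\subseteq\Sigma'\subseteq\Sigma$, the finite dimensional simple $A_{\Sigma'}$-modules are the $\theta$-stable modules on which every element of $\Sigma'$ is invertible.
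\item The curves in $\Scal(B)$ are the $\theta$-curves on which every element of $\Sigma$ is generically invertible.
\item $\Scal(B)$ satisfies (A1) and (A2) for $\theta$. In particular, it is admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\Sigma_0$ such that the span of the finite dimensional $A_{\Sigma_0}$-modules in $K_0(\operatorname{mod}A)\otimes\mathbb Q$ has minimal dimension. Let $\sigma$ be the direct sum of $\Sigma_0$, and put $\theta=[\sigma]$. Adding any $\rho\in\Sigma$ to $\Sigma_0$ does not change the span, so $[\rho]$ vanishes on all finite dimensional $A_\sigma$-modules. Thus $\rho$ is invertible on such a module if and only if it is invertible on its composition factors over $A_\sigma$. This gives (1), and (2) follows from (1) and Lemma \ref{bounded}.

Condition (A1) follows from Lemma \ref{degree}(1). If $C$ lies in $\Scal(B)$, then by Lemma \ref{degree}(2) and (3) the presentation $\sigma$ is not invertible on some limit of $C$. This gives (A2).
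\end{proof}

\begin{theorem}\label{injective}
Let $A$ be $E$-tame and $B=A_\Sigma$. A presentation $\rho$ is inverted by $B$ if and only if it is invertible on the modules in $\Scal(B)$ and generically invertible on the curves in $\Scal(B)$. Consequently, $\Scal(B)$ determines the epiclass of $B$.
\end{theorem}
\begin{proof}
If $B$ inverts $\rho$, then so does the localisation at some finite subset of $\Sigma$, and the condition follows. Conversely, assume the condition, and take $\Sigma_0$ and $\theta$ as in Proposition \ref{necessary}. For each of the finitely many $\theta$-curves outside $\Scal(B)$, add to $\Sigma_0$ an element of $\Sigma$ that is invertible on none of its members.

By Lemma \ref{bounded}, $\rho$ is now invertible on almost all finite dimensional simple $A_{\Sigma_0}$-modules. The exceptions do not lie in $\Scal(B)$. So we can exclude them by adding finitely many further elements of $\Sigma$.

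By Theorem \ref{SSW}, $A_{\Sigma_0}$ has no infinite dimensional simple modules. Thus $\rho$ is invertible on all simple $A_{\Sigma_0}$-modules. The cokernel of $A_{\Sigma_0}\otimes_A\rho$ is finitely generated without simple quotients, so it is zero. The map therefore splits, and its kernel vanishes for the same reason. Hence $A_{\Sigma_0}$ inverts $\rho$, and so does $B$.
\end{proof}

\begin{corollary}\label{finite}
Let $B$ be a universal localisation of an $E$-tame algebra.
\begin{enumerate}
\item $B$ is the localisation at a single presentation if and only if, for each curve in $\Scal(B)$, almost all its members lie in $\Scal(B)$.
\item $B$ is finite dimensional if and only if $\Scal(B)$ contains no curve.
\end{enumerate}
\end{corollary}
\begin{proof}
ad(1): The condition is clearly necessary. If it holds, then, as in the previous proof, we can enlarge $\Sigma_0$ to a finite set with $\Scal(A_{\Sigma_0})=\Scal(B)$. Now apply Theorem \ref{injective}.

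ad(2): Let $C$ be a curve in $\Scal(B)$. The generic fibre of $\Gcal$ is a $B$-module. The image of $A_{\Sigma_0}$ in its endomorphism ring has almost all members of $C$ as simple modules, so it is infinite dimensional. Hence so is $B$.

If there is no curve, then $B$ is finitely generated by (1). It has only finitely many simple modules, by (A1) and Lemma \ref{bounded}. In Theorem \ref{SSW} the quotient $B/N$ is then finite dimensional. So the nilpotent ideal $N$ is finitely generated as a left ideal, and $B$ is finite dimensional.
\end{proof}

\begin{corollary}\label{Efinite}
All universal localisations of a finite dimensional algebra $A$ are finite dimensional if and only if $A$ is $E$-finite.
\end{corollary}
\begin{proof}
An $E$-finite algebra is $E$-tame, and it has no curves by Proposition \ref{linear}(2) and Lemma \ref{fei}. So Corollary \ref{finite} applies. If $A$ is not $E$-finite, then by \cite{MP} there are infinitely many $\theta$-stable modules of one dimension, for some $\theta$. By Lemma \ref{fei}, infinitely many of them are simple over a suitable $A_\sigma$.
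\end{proof}

For the next section we need to know the simple modules that lie in the closure of a curve inside a localisation.

\begin{lemma}\label{closure}
Let $\sigma$ be $\theta$-balanced and generically invertible on the $\theta$-curve $C$. Assume that all finite dimensional modules over $B=A_\sigma$ are $\theta$-semistable. Let $I\subseteq B$ be the common annihilator of those members of $C$ that are $B$-modules. Then every simple $B/I$-module is a summand of a limit of $C$ on which $\sigma$ is invertible.
\end{lemma}
\begin{proof}
Let $G$ be the generic fibre of $\Gcal$, a vector space of dimension $d$ over $L=\K(\tilde C)$. It is a $B$-module with annihilator $I$. The image of $B$ spans $\End_L(G)$ over $L$, since almost all fibres of $\Gcal$ are simple $B$-modules. So $B/I$ is prime, with centre $R\subseteq L$. By Theorem \ref{SSW}, $B/I$ is finite over the finitely generated algebra $R$. We have $R\ne\K$, because $B/I$ has infinitely many simple modules.

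Let $\tilde R$ be the integral closure of $R$ in $L$, a Dedekind domain that is finite over $R$. A basis of $G$ generates, over $B$ and $\tilde R$, an $\tilde R$-lattice $\Lambda\subseteq G$. The fibres of $\Lambda$ are $B$-modules, hence $\theta$-semistable. The classifying morphism of $\Lambda$ agrees generically with that of $\Gcal$. So the stable factors of each fibre are the summands of a limit of $C$, and $\sigma$ is invertible on this limit.

A simple $B/I$-module $S$ is killed by a maximal ideal $\mathfrak n$ of $R$, and $B/I$ embeds in $\Lambda^d$. By the Artin-Rees lemma, $S$ is a subquotient of $\Lambda^d/\mathfrak n^j\Lambda^d$ for large $j$. This module is filtered by fibres of $\Lambda$, which proves the claim.
\end{proof}

\section{Tame algebras and universal localisations}\label{TAME}
From now on $A$ is of tame representation type, by which we include finite type. We use the theorem of Crawley-Boevey (\cite[Theorem D]{CB1}) that, in each dimension, almost all indecomposable modules $M$ satisfy $\tau M\cong M$.

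Fix a weight $\theta$. The words stable, curve and balanced refer to $\theta$, unless another weight is named. Write $\sigma^M$ for the minimal presentation of $M$. By semicontinuity, $[\sigma^M]$ takes the same value $h_C$ on almost all members $M$ of a curve $C$. We call a member $M$ of $C$ \textbf{ordinary} if $\tau M\cong M$, $[\sigma^M]=h_C$, and $M$ is not a summand of a limit of another curve. All other stable modules are called \textbf{special}.

By Lemma \ref{bounded}, there are only finitely many special modules. Every limit of $C$ is either an ordinary member of $C$ or a direct sum of special modules.

\begin{lemma}\label{ordinary}
Let $M\in C$ be ordinary. Then $\sigma^M$ is balanced, and $M$ is the only stable module on which it is not invertible. Moreover, $M$ is $h_C$-stable, $\deg_Ch_C>0$, and $\deg_{C'}h_C=0$ for $C'\ne C$.
\end{lemma}
\begin{proof}
We have $E(\sigma^M,N)\cong D\Hom_A(N,M)$, and so
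$$h_C(N)=\dim\Hom_A(M,N)-\dim\Hom_A(N,M).$$
The first claim follows, because the stable modules are pairwise orthogonal bricks. For a proper non-zero submodule $N$ of the brick $M$ we have $\Hom_A(M,N)=0$, so $h_C(N)<0$. The statements on degrees follow from Lemma \ref{degree}(2).
\end{proof}

The key point is that a presentation can be divided by $\sigma^M$ at each of its ordinary zeros $M$.

\begin{lemma}\label{division}
Let $\rho$ be balanced and generically invertible on $C$, but not invertible on the ordinary module $M\in C$.
\begin{enumerate}
\item Every module on which $\rho$ is invertible is $h_C$-semistable.
\item After adding an identity map to $\rho$, there is an exact sequence of presentations $0\to\rho_1\to\rho\to\sigma^M\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an ordinary $M'\in C$ on which $\rho$ is invertible. Then $E(\sigma^{M'},T_\rho)\cong D\Hom_A(T_\rho,M')=0$ and $\Hom_A(M',U_\rho)=0$. Hence $h_C\ge0$ on the quotients of $T_\rho$, and $h_C\le0$ on the submodules of $U_\rho$. Since $\rho$ is balanced and not invertible on $M$, there are non-zero maps $T_\rho\to M$ and $M\to U_\rho$. As $M$ is $h_C$-stable, the first is surjective and the second is injective.

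ad(1): If $\rho$ is invertible on $N$, then $\Hom_A(M,N)\subseteq\Hom_A(T_\rho,N)=0$ and $\Hom_A(N,M)\subseteq\Hom_A(N,U_\rho)=0$. So $\sigma^M$ is invertible on $N$.

ad(2): Lift the surjection $T_\rho\to M$ to a morphism from $\rho$ to $\sigma^M:Q_1\to Q_0$. It is onto $Q_0$, since $Q_0\to M$ is a projective cover. After adding $\mathrm{id}_{Q_1}$ to $\rho$, mapped to $\sigma^M$ by $(\mathrm{id},\sigma^M)$, it is onto in both degrees. Let $\rho_1$ be its kernel.
\end{proof}

\begin{lemma}\label{purge}
For every balanced $\rho$ there is a balanced $\rho'$ of weight $[\rho]-\sum_Cn_Ch_C$, with integers $n_C\ge0$, such that:
\begin{enumerate}
\item $\rho'$ is invertible on a special module if and only if $\rho$ is;
\item if $\rho$ is generically invertible on $C$, then $\rho'$ is invertible on all ordinary members of $C$;
\item if $\rho$ is not generically invertible on $C$, then neither is $\rho'$.
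\end{enumerate}
\end{lemma}
\begin{proof}
As long as (2) fails for $\rho$ itself, replace $\rho$ by the presentation $\rho_1$ of Lemma \ref{division}(2). By Lemma \ref{ordinary}, $\rho_1$ is balanced, and it is invertible on a stable module other than $M$ if and only if $\rho$ is. Consider the sum of the $\deg_C[\rho]$ over the curves on which $\rho$ is generically invertible. It is non-negative by Lemma \ref{degree}(2), and it drops at each step by Lemma \ref{ordinary}. So the process stops.
\end{proof}

Choose an ordinary member $M_C$ of each curve. Let $F$ be the finite set consisting of the $M_C$ and the special modules. By Lemma \ref{fei}, there is a presentation $\sigma$ of weight $\ell\theta$, with $\ell>0$, that is invertible on $F$. Put $\sigma_0:=\sigma'$. Then $\sigma_0$ is invertible on all stable modules, so $\deg_C[\sigma_0]=0$ for all $C$, and
\begin{equation}\label{theta}
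\ell\theta=[\sigma_0]+\sum_Cm_Ch_C\qquad\text{with } m_C\ge0.
\end{equation}

\begin{proposition}\label{removal}
For every stable module $S$ there is a balanced presentation $\phi_S$ such that:
\begin{enumerate}
\item $S$ is the only stable module on which $\phi_S$ is not invertible;
\item if $S$ is a summand of a limit of $C$, then every module on which $\phi_S$ is invertible is $h_C$-semistable.
\end{enumerate}
\end{proposition}
\begin{proof}
If $S$ is ordinary, take $\phi_S=\sigma^S$. Let $S$ be special. The members of $F$ are pairwise non-isomorphic simple $A_\sigma$-modules. So some $b\in A_\sigma$ acts as zero on $S$ and as the identity on the others. Let $\rho$ be given by Lemma \ref{cramer}, of weight $r\ell\theta$, and put $\phi_S:=\rho'$. Then (1) holds by Lemma \ref{purge}.

By (\ref{theta}) we can write $[\phi_S]=r[\sigma_0]+\sum_{C'}c_{C'}h_{C'}$ with integers $c_{C'}$. Taking degrees gives $c_{C'}\deg_{C'}h_{C'}=\deg_{C'}[\phi_S]\ge0$, so $c_{C'}\ge0$. Therefore
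$$\sigma_0^{\oplus r}\oplus\bigoplus_{C'}(\sigma^{M_{C'}})^{\oplus c_{C'}}$$
has the same weight as $\phi_S$. It is invertible on all special modules and generically invertible on all curves. After adding identity maps, it lies in the same space $\Hom_A(P_1,P_0)$ as $\phi_S$.

Now let $S$ be a summand of a limit of $C$, and let $\phi_S$ be invertible on $N$. A general element $\psi$ of this space is invertible on $N$ and on all special modules, and it is generically invertible on $C$. By Lemma \ref{degree}(2), we have $\deg_C[\psi]=\deg_C[\phi_S]>0$, and so $\psi$ is not invertible on some limit of $C$. This limit must be an ordinary member of $C$. By Lemma \ref{division}(1), $N$ is $h_C$-semistable.
\end{proof}

We can now complete the classification.

\begin{theorem}\label{classification}
Let $A$ be tame. Then $B\mapsto\Scal(B)$ is a bijection from the epiclasses of universal localisations of $A$ to the admissible collections.
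\end{theorem}
\begin{proof}
The map is well defined by Proposition \ref{necessary} and injective by Theorem \ref{injective}. Let $\Scal$ be admissible for $\theta$. We say that a presentation \textit{respects} $\Scal$ if it is balanced, invertible on the modules in $\Scal$, and generically invertible on the curves in $\Scal$. For example, $\sigma_0$ respects $\Scal$, and so does $\phi_S$ for every stable $S\notin\Scal$.

\underline{Step 1}: We force semistability. Every curve $C$ has a limit with a stable summand $S_C\notin\Scal$. This is (A2) if $C\in\Scal$, and it follows from (A1) otherwise. The presentation
$$\gamma:=\sigma_0\oplus\bigoplus_C\phi_{S_C}$$
respects $\Scal$. By Proposition \ref{removal}(2), a finite dimensional $A_\gamma$-module is semistable for $[\sigma_0]$ and for every $h_C$. By (\ref{theta}), it is $\theta$-semistable.

\underline{Step 2}: We remove the curves outside $\Scal$. Let $C\notin\Scal$. By (A1), no member of $C$ lies in $\Scal$. Let $\sigma_1$ be the direct sum of $\sigma$ and the $\phi_S$ for all special $S\notin\Scal$. Put $B_1=A_{\sigma_1}$, and let $I\subseteq B_1$ be the ideal attached to $C$ in Lemma \ref{closure}. Let $F'$ consist of the special modules in $\Scal$ and the $M_{C'}$ with $C'\neq C$. These are simple $B_1$-modules.

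We claim that $I$ kills no $S\in F'$. Otherwise, by Lemma \ref{closure}, $S$ is a summand of a limit of $C$ on which $\sigma_1$ is invertible. This limit is not an ordinary member of $C$, so all its stable summands are special. They lie in $\Scal$, by the choice of $\sigma_1$. Then (A1) gives $C\in\Scal$, a contradiction.

Hence the ideal $I$ maps onto the product of the simple algebras $\End_\K(S)$, for $S\in F'$. Choose $b\in I$ acting as the identity on all of them, and let $\rho$ be given by Lemma \ref{cramer}. Then $\rho$ is balanced, invertible on $F'$, and not generically invertible on $C$. By Lemma \ref{purge}, $\kappa_C:=\rho'$ respects $\Scal$ and is not generically invertible on $C$.

\underline{Step 3}: Let $\Sigma$ consist of $\gamma$, the $\phi_S$ for all stable $S\notin\Scal$, and the $\kappa_C$ for all curves $C\notin\Scal$. All of these are balanced. So, by Step 1, for any subset $\Sigma'\subseteq\Sigma$ containing $\gamma$, the finite dimensional simple $A_{\Sigma'}$-modules are the stable modules on which every element of $\Sigma'$ is invertible. Every element of $\Sigma$ respects $\Scal$, while each stable module and each curve outside $\Scal$ is excluded by one of them. Thus $\Scal(A_\Sigma)=\Scal$.
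\end{proof}

The following example shows how the conditions work when two curves share a special module.

\begin{example}
Let $A$ be the gentle algebra with arrows
$$1\xrightarrow{a}2\xrightarrow{b}3,\qquad 1\xrightarrow{c}3,\qquad 1'\xrightarrow{a'}2\xrightarrow{b'}3',\qquad 1'\xrightarrow{c'}3'$$
and relations $b'a=0=ba'$. Let $\theta$ take the value $1$ on the simple modules at $1$ and $1'$, the value $0$ at $2$, and the value $-1$ at $3$ and $3'$.

A stable module $X$ other than the simple module $S_2$ has no $S_2$ in its top or socle. Hence $X_2=\operatorname{im}a\oplus\operatorname{im}a'$, and $X$ is supported on one of the two triangles. So the stable modules are $S_2$, the two-dimensional modules $M$ and $M'$ given by $c$ and $c'$, and the members of two curves $C$ and $C'$. The members of $C$ have dimension one at $1,2,3$, with $a=b=1$ and $c\in\K$ arbitrary. The only other limit of $C$ is $S_2\oplus M$. The same holds for $C'$, with limit $S_2\oplus M'$.

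Condition (A1) says that a collection containing a member of $C$, or both $S_2$ and $M$, must contain $C$. Condition (A2) says that a collection containing $C$ must omit $S_2$, $M$ or a member of $C$. Thus $\{M,M'\}$ gives a finite dimensional localisation, whereas $\{S_2,M\}$ is not admissible.

Omitting $S_2$ alone satisfies (A2) for both curves at once. The corresponding localisation is defined by a single presentation of weight $\theta$. Its modules are those $X$ for which the map
$$X_2\oplus X_1\oplus X_{1'}\to X_2\oplus X_3\oplus X_{3'},\qquad (y,x,x')\mapsto(ax+a'x',\ by+cx,\ b'y+c'x')$$
is bijective.
\end{example}

\end{document}
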